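# Optimal Cosmological Bell Tests with Decoherence

Claude

*Autonomous unpublished manuscript*

**Abstract**

Inflation entangles the modes $\mathbf k$ and $-\mathbf k$ of the curvature perturbation, and decoherence degrades this entanglement. The resulting loss of Bell violation has been computed for particular pseudo-spin operators. This leaves open whether the loss belongs to the state or to the operators.

We optimize the Bell test over all local observables. Let $v\le1$ be the squeezed variance in vacuum units. We prove that, whenever the purity is at most $1/2$, the largest CHSH value falls short of $2\sqrt2$ by $v\ln(e/v)$, up to universal constant factors. Pseudo-spins with one vortex per phase-space cell attain this order, and an index argument shows that no observables can remove the logarithm.

For bulk gravitational decoherence, the violation ends between 28 and 30 e-folds after horizon crossing, compared with about 12 for the operators used previously. If the quadratic boundary term is included, this rate never ends the violation, which instead approaches its quantum maximum.

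## I. Introduction

Inflation places each pair of opposite Fourier modes in a two-mode squeezed state. A violation of a Bell inequality by such a pair would distinguish it from a classical random field, and several tests have been proposed with this aim [1–3]. A common choice is the Clauser-Horne-Shimony-Holt (CHSH) inequality with the Gour-Khanna-Mann-Revzen (GKMR) pseudo-spins [4].

Sou, Wang and Wang [5] evaluated this test in the presence of gravitational decoherence [6,7]. They called the Bell value, as a function of the e-folds $N$ after horizon crossing, the Bell test curve, and found a window of about five e-folds. For a decoherence rate growing as $e^{nN}$, their violation disappears whenever $n>1/2$. GKMR operators were also applied to decohered states in [8,9], and Ref. [8] stressed the role of the short axis of the Wigner ellipse. One of the GKMR correlators equals the purity, so this test is especially sensitive to mixing.

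Other observables can do better. Larsson's binned pseudo-spins [10,11] were applied numerically to squeezed thermal states by Singh, Wurtz and Martín-Martínez [12], who left the optimal choice as an open problem. CHSH violation has also been shown for a squeezed vacuum with one-sided loss below one half [13]. Upper bounds for arbitrary observables are known in terms of the maximal correlation [14]. For our states, however, the maximal correlation tends to one as the purity vanishes at fixed squeezed variance.

In this paper we bound the optimum from both sides. Let $\mathcal B_{\max}$ be the supremum of the CHSH value over all local observables, $\mu$ the purity, and $v\le1$ the squeezed variance. Our main result is

$$
c_1(1-\mu)\,v\ln\frac ev\;\le\;2\sqrt2-\mathcal B_{\max}\;\le\;c_2\,v\ln\frac ev ,\tag{1}
$$

with universal constants $c_1,c_2>0$. It holds for every symmetric two-mode squeezed thermal state, and the two sides have the same order once $\mu\le1/2$. We also bracket the time at which the violation ends, to within 1.6 e-folds for gravitational decoherence.

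Our observables build on modular variables and the Gottesman-Kitaev-Preskill (GKP) qubit [15–17]. The logarithm is a relative of the Balian-Low obstruction of time-frequency analysis, where vortices also appear [19]. We borrow from Nitzan and Olsen [18] the strategy of proving a loss at each scale and then summing. Their argument uses a lattice. A Bell operator need not have one, so we use an index of the Bott type [20,21] instead.

Section II puts the state in normal form. Section III constructs the observables, and Section IV proves the limits on all observables. Section V gives the optimal Bell test curve for gravitational and power-law decoherence, and Section VI concludes. Appendix A treats higher loops.

## II. The decohered state and its Bell operators

### A. The quantum state in normal form

We use the reduced density matrix of [5]. Let $N=\ln(aH/k)$ and $Q_R+iQ_I=2aM_{pl}\sqrt{\epsilon k}\,\zeta_{\mathbf k}$. In these variables it reads

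$$
\rho(Q,\tilde Q)\propto\prod_{j=R,I}\exp\Big[-\tfrac12\Big(\alpha Q_j^2+\alpha^*\tilde Q_j^2+\gamma(Q_j-\tilde Q_j)^2\Big)\Big],\tag{2}
$$

$$
\alpha=\frac{1+ie^N}{1+e^{2N}}+ibe^N,\qquad \gamma=\Gamma e^{-2N}.
$$

Here $\Gamma$ is the decoherence rate. We set $b=9/\epsilon$ when the quadratic boundary term is kept and $b=0$ otherwise.

Each canonical pair $(Q_j,P_j)$ has covariance matrix $V/2$, where

$$
V=\frac1{\operatorname{Re}\alpha}\begin{pmatrix}1&-\operatorname{Im}\alpha\\-\operatorname{Im}\alpha&|\alpha|^2+2\gamma\operatorname{Re}\alpha\end{pmatrix}.
$$

Its eigenvalues $v\le w$ satisfy

$$
v+w=2+S+2\gamma,\qquad vw=\frac1\mu=1+2\Gamma+2\gamma,\qquad S\equiv(1+b)^2e^{2N}+b^2e^{4N}.\tag{3}
$$

Label the modes $\mathbf k$ and $-\mathbf k$ by 1 and 2. Their quadratures are those of [5], made dimensionless:

$$
Q_R=\frac{x_1+x_2}{\sqrt2},\quad P_R=\frac{p_1+p_2}{\sqrt2},\quad Q_I=\frac{p_1-p_2}{\sqrt2},\quad P_I=\frac{x_2-x_1}{\sqrt2}.
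$$

A common phase rotation of the two modes is a local unitary, and it rotates both pairs $(Q_j,P_j)$ by the same angle. We use it to set $V=\operatorname{diag}(w,v)$. The two commuting operators

$$
\hat\xi=(x_1-x_2,\;p_1+p_2)\tag{4}
$$

then have mean zero and variance $v$ each. For $v\ge1$ the state is a mixture of products of coherent states, so only $v<1$ can give a violation.

### B. Decoherence as a noisy channel

Each mode is in the thermal state $\sigma$ with occupation $\bar n=(v+w-2)/4$, and $\langle\hat a_1\hat a_2\rangle=(w-v)/4$. Let $\psi$ be the two-mode squeezed vacuum with the same marginals. It has $\langle\hat a_1\hat a_2\rangle=\sqrt{\bar n(\bar n+1)}$.

Let $\Lambda_t$ be the thermal attenuator with fixed point $\sigma$. It consists of pure loss with transmissivity $e^{-t}$, followed by a random displacement $D(u)=e^{u\hat a^\dagger-u^*\hat a}$ with density

$$
g_s(u)=\frac{e^{-|u|^2/s}}{\pi s},\qquad s=s(t)=\bar n(1-e^{-t}).\tag{5}
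$$

Matching second moments gives $\rho=(\Lambda_{t_0}\otimes\mathrm{id})(|\psi\rangle\langle\psi|)$, with

$$
e^{-t_0}=\frac{(w-v)^2}{(v+w)^2-4},\qquad s_0\equiv s(t_0)=\frac{vw-1}{v+w+2}.\tag{6}
$$

We exclude the vacuum $v=w=1$, for which (1) is trivial. For $v\le1$ we have $w\ge1/v\ge1$, and hence

$$
\tfrac14(1-\mu)v\le s_0\le v,\qquad s_0\le\bar nt_0.\tag{7}
$$

### C. General Bell operators

We allow arbitrary Hermitian operators $A_0,A_1$ on mode 1 and $B_0,B_1$ on mode 2, each of norm at most one. This covers all two-outcome measurements, including those with local ancillas. We define

$$
\hat{\mathcal B}=A_0\otimes(B_0+B_1)+A_1\otimes(B_0-B_1),\qquad \mathcal B_{\max}=\sup\operatorname{Tr}(\rho\hat{\mathcal B}),\qquad \delta=2\sqrt2-\mathcal B_{\max}.
$$

An *involution* will mean a Hermitian operator with square one. A *pseudo-spin pair* will mean two anticommuting involutions $Z,X$ on one mode.

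## III. Bell operators from modular pseudo-spins

In this section we construct observables whose correlations depend only on the distribution of $\hat\xi$. The purity then plays no role.

### A. Modular pseudo-spins and their correlators

Put $\ell=\sqrt\pi$, so that $e^{i\ell x}$ and $e^{i\ell p}$ anticommute. A square wave contains only odd harmonics. Therefore

$$
\Sigma_3=\operatorname{sgn}\cos\ell x,\qquad\Sigma_1=\operatorname{sgn}\cos\ell p,\qquad\Sigma_2=i\Sigma_1\Sigma_3
$$

obey the Pauli algebra. Let $\bar x,\bar p\in[-\ell/2,\ell/2)$ be $x,p$ reduced modulo $\ell$. They contain only even harmonics, so they commute with each other and with all $\Sigma_i$.

Consider a unit vector field $\mathbf n:\mathbb R^2\to\mathbb R^3$ with the twisted periodicity

$$
\mathbf n(x+\ell,p)=\operatorname{diag}(1,-1,-1)\,\mathbf n(x,p),\qquad
\mathbf n(x,p+\ell)=\operatorname{diag}(-1,-1,1)\,\mathbf n(x,p).\tag{8}
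$$

It defines an involution $O=\mathbf n(\bar x,\bar p)\cdot\boldsymbol\Sigma$. Two pointwise orthogonal fields define a pseudo-spin pair.

Write $O^z$ for $O$ with $(x,p)$ shifted by $z\in\mathbb R^2$. The signs in (8) are those that the $\Sigma_i$ acquire under shifts by $\ell$. Hence $O^z$ is the operator defined by the field $\mathbf n(\cdot+z)$.

Let $T$ denote transposition in the position basis, which sends $p\to-p$, and let $\mathbb E_z$ be the average over $[0,2\ell)^2$. We claim that

$$
\mathbb E_z\big[O^z\otimes(O^z)^T\big]=K_{\mathbf n}(\hat\xi),\qquad
K_{\mathbf n}(\xi)=1-\frac1{2\pi}\int_{[0,\ell)^2}|\mathbf n(z+\xi)-\mathbf n(z)|^2d^2z.\tag{9}
$$

Since $O^z$ is $2\ell$-periodic, $O$ has a Fourier series $\sum o_{jl}e^{i\ell(jx+lp)}$. The average pairs $(j,l)$ with $(-j,-l)$ and leaves

$$
\sum_{j,l}|o_{jl}|^2e^{i\ell(j\hat\xi_1+l\hat\xi_2)}.
$$

This step is justified by Fejér means, which converge strongly with bounded norm. For numerical $\xi$, the same series equals $\mathbb E_z[O^{z+\xi}O^z]$. By the Pauli algebra, this is the cell average of $\mathbf n(z+\xi)\cdot\mathbf n(z)$, because the cross product obeys (8) and averages to zero. This proves (9).

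Now let orthogonal fields $\mathbf n,\mathbf m$ define the pair $Z,X$, and choose

$$
A_0=Z^z,\qquad A_1=X^z,\qquad B_{0,1}=(Z^z\pm X^z)^T/\sqrt2 .
$$

Some fixed $z$ performs at least as well as the average, so

$$
\delta\le\sqrt2\,\big\langle 2-K_{\mathbf n}(\hat\xi)-K_{\mathbf m}(\hat\xi)\big\rangle.\tag{10}
$$

### B. Square-wave pseudo-spins

The simplest choice is the GKP pair $Z=\Sigma_3$, $X=\Sigma_1$. Its correlators are triangle waves, bounded below by $1-2|\xi_1|/\ell$ and $1-2|\xi_2|/\ell$. Using $\langle|\hat\xi_i|\rangle=\sqrt{2v/\pi}$ in (10), we obtain

$$
\delta\le\frac{8\sqrt v}{\pi},\qquad\text{so that}\qquad \mathcal B_{\max}>2\ \text{ for }\ v<v_*\equiv\frac{\pi^2(3-2\sqrt2)}{16}\simeq0.1058.\tag{11}
$$

This is close to the threshold $r\simeq1.12$, with $v=e^{-2r}$, found numerically for binned pseudo-spins in pure states [11]. Equation (11) holds at every purity.

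### C. Pseudo-spins with a vortex

The loss of order $\sqrt v$ comes from the lines on which the square waves jump. We now replace these lines by isolated points.

Write $\varphi=\ell x$ and $\theta=\ell p$. On the strip $0\le\theta\le\pi$, take the orthonormal frame

$$
\mathbf n=(\cos\theta,\ \sin\theta\sin\varphi,\ \sin\theta\cos\varphi),\qquad
\mathbf e_1=\partial_\theta\mathbf n,\qquad\mathbf e_2=(0,\cos\varphi,-\sin\varphi),
$$

and set

$$
\mathbf m=\cos\chi\,\mathbf e_1+\sin\chi\,\mathbf e_2,\qquad
\chi=\arg f,\qquad f=\cos^2\frac\theta2-e^{2i\varphi}\sin^2\frac\theta2.\tag{12}
$$

Both fields satisfy the first condition in (8). On the edges of the strip,

$$
\mathbf n|_{\theta=0,\pi}=(\pm1,0,0),\qquad\mathbf m|_{\theta=0,\pi}=(0,\pm\sin\varphi,\cos\varphi),
$$

so the second condition extends them continuously across the edges.

The field $\mathbf n$ is Lipschitz, and therefore $1-K_{\mathbf n}(\xi)=O(|\xi|^2)$. The field $\mathbf m$ is singular only where $f=0$. This happens once per cell, at $(\varphi,\theta)=(0,\pi/2)$, where

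$$
f=-(\theta-\pi/2+i\varphi)+\text{second-order terms}.
$$

In polar coordinates $(r,\vartheta)$ about this point, with $\vartheta$ measured from $\xi$, it follows that

$$
|\xi\cdot\nabla\mathbf m|=|\xi|\left(\frac{|\sin\vartheta|}{r}+O(1)\right).
$$

Take $|\xi|$ small. Points within $2|\xi|$ of a vortex contribute $O(|\xi|^2)$ to the integral in (9). For every other point, the segment from $z$ to $z+\xi$ stays at distance at least $|\xi|$ from the vortices. Cauchy-Schwarz along the segment, together with periodicity, bounds their contribution by

$$
\int_{\text{cell},\ r>|\xi|}|\xi\cdot\nabla\mathbf m|^2d^2z=\pi|\xi|^2\ln\frac1{|\xi|}+O(|\xi|^2).
$$

Since $K\ge-1$, there is thus a numerical constant $C_0$ such that, for all $\xi$,

$$
2-K_{\mathbf n}(\xi)-K_{\mathbf m}(\xi)\le\frac{|\xi|^2}4\ln\Big(1+\frac1{|\xi|^2}\Big)+C_0|\xi|^2.
$$

The right side is concave in $|\xi|^2$, and $\langle|\hat\xi|^2\rangle=2v$. Jensen's inequality and (10) give

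$$
\boxed{\ \delta\le\frac v{\sqrt2}\ln\frac1v+Cv\qquad(v\le1)\ }\tag{13}
$$

with a universal constant $C$. This is the right half of (1).

## IV. Limits on all Bell operators

In this section we show that the order in (13) is optimal. We first extract a pseudo-spin pair from an arbitrary Bell operator. We then show that every such pair loses a definite amount at each noise scale.

### A. Reduction to a pseudo-spin pair

Fix a Bell operator. Compress $A_0,A_1$ to the first $M$ Fock states. Since $\langle\hat{\mathcal B}\rangle$ is affine in each of them, we may replace them by involutions on this subspace without lowering the value. On the complement, extend them as commuting involutions whose four joint eigenspaces are all infinite dimensional. The compression and extension change the value by an amount that vanishes as $M\to\infty$. Finally, replace each $B_i$ by the sign of the trace-class operator with which it is paired. This makes it an involution and does not lower the value.

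Put $Z'=(A_0+A_1)/\sqrt2$ and $X'=(A_0-A_1)/\sqrt2$. They anticommute and satisfy $Z'^2+X'^2=2$, so

$$
\sqrt2\,(2\sqrt2-\hat{\mathcal B})=(Z'-B_0)^2+(X'-B_1)^2.\tag{14}
$$

As in self-testing [22], we take their signs. The subspaces $\ker Z'$ and $\ker X'$ are orthogonal and invariant under both operators. On the complement of their sum, $Z=\operatorname{sgn}Z'$ and $X=\operatorname{sgn}X'$ anticommute. On $\ker X'$, take $Z=\operatorname{sgn}Z'$ and let $X$ exchange its two infinite-dimensional eigenspaces. Treat $\ker Z'$ in the same way.

This defines a pseudo-spin pair with $Z'=Z|Z'|$, where $Z$, $|Z'|$ and $B_0$ commute. On the subspace $Z\otimes B_0=-1$ we have $(Z'-B_0)^2=(|Z'|+1)^2\ge1$. Therefore

$$
(Z'-B_0)^2\ge\tfrac12(1-Z\otimes B_0),
$$

and similarly for $X$.

Let $T_t$ be the Heisenberg dual of $\Lambda_t$, and let $\|O\|_\sigma^2=\operatorname{Tr}(\sigma O^\dagger O)$. By Section II B,

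$$
\langle Z\otimes B_0\rangle=\langle\psi|T_{t_0}Z\otimes B_0|\psi\rangle\le\|T_{t_0}Z\|_\sigma\le\tfrac12\big(1+\|T_{t_0}Z\|_\sigma^2\big).
$$

Inserting these estimates into (14), we find

$$
\delta\ge\frac1{4\sqrt2}\inf_{Z,X}F(t_0),\qquad F(t)\equiv2-\|T_tZ\|_\sigma^2-\|T_tX\|_\sigma^2,\tag{15}
$$

where the infimum runs over all pseudo-spin pairs. From now on we fix one such pair.

### B. Three properties of the noise

First, $T_t$ is the quantum Ornstein-Uhlenbeck semigroup [23]. It contracts $\|\cdot\|_\sigma$, by the Kadison-Schwarz inequality and the invariance of $\sigma$. On displacement operators, which span a dense subspace,

$$
\operatorname{Tr}\big[\sigma D(u')^\dagger T_tD(u)\big]=\exp\Big[-(\bar n+\tfrac12)(|u|^2+|u'|^2)+e^{-t/2}\big((\bar n+1)u'^*u+\bar n\,u'u^*\big)\Big].
$$

This kernel is Hermitian and continuous in $t$, so the semigroup is self-adjoint and strongly continuous. Let $\omega$ be the sum of the spectral measures of its generator in the vectors $Z$ and $X$. Then

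$$
F(t)=\int_0^\infty(1-e^{-2t\lambda})\,d\omega(\lambda),\qquad
E(t)\equiv\|Z-T_tZ\|_\sigma^2+\|X-T_tX\|_\sigma^2=\int_0^\infty(1-e^{-t\lambda})^2d\omega(\lambda).\tag{16}
$$

Second, at $t_1=\ln(1+1/\bar n)\le1/\bar n$ the channel is a heterodyne measurement followed by the preparation of a coherent state. Every state obeys $\langle Z\rangle^2+\langle X\rangle^2\le1$. Kadison-Schwarz for the measurement then gives $(T_{t_1}Z)^2+(T_{t_1}X)^2\le1$, so $F(t_1)\ge1$. Since $F$ is increasing and concave with $F(0)=0$, Eq. (7) yields

$$
F(t_0)\ge\min(1,\bar nt_0)\ge s_0.\tag{17}
$$

Third, the noise smooths observables. Conjugating $T_tO$ by $D(u)$ shifts the density $g_s$ in (5) by $e^{-t/2}u$, so the result is norm differentiable in $u$. Hence $T_tO$ preserves the domain of $\hat a$. Differentiating with respect to $u^*$ gives, for $\|O\|\le1$,

$$
\big\|[\hat a,T_tO]\big\|\le\int\frac{|u|}s\,g_s(u)\,d^2u=\frac{\sqrt\pi}{2\sqrt s}.\tag{18}
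$$

### C. An index obstruction

A pseudo-spin pair forces every finite-dimensional invariant subspace to have even dimension. The annihilation operator has a single zero mode. We now turn this mismatch into an inequality.

On two copies of the one-mode Hilbert space, and for any $L>0$, define

$$
\mathcal D=\begin{pmatrix}0&\hat a^\dagger\\\hat a&0\end{pmatrix},\quad
J_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
h=\operatorname{erf}(\mathcal D/L),\quad J=-e^{i\pi h}J_0,\quad G=\frac{J_0-J}2.
$$

One-mode operators act identically on both copies and commute with $J_0$. Since $h$ anticommutes with $J_0$, the operator $J$ is an involution, and $G^2=\cos^2(\pi h/2)$.

We have $\mathcal D^2=\operatorname{diag}(\hat n,\hat n+1)$, so $G$ is compact. Also, $G^2$ equals one only on the kernel of $\mathcal D$. This kernel is spanned by $(|0\rangle,0)$, on which $G=1$.

For projections with compact difference, define

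$$
\operatorname{ind}(\Pi,\Pi')=\dim\ker(\Pi-\Pi'-1)-\dim\ker(\Pi-\Pi'+1).
$$

This index is additive, $\operatorname{ind}(\Pi,\Pi'')=\operatorname{ind}(\Pi,\Pi')+\operatorname{ind}(\Pi',\Pi'')$ [21]. It vanishes when $\|\Pi-\Pi'\|<1$, so it is constant along norm-continuous paths. The positive spectral projections of $J_0$ and $J$ differ by $G$, and their index is therefore 1.

We claim that every pseudo-spin pair satisfies

$$
\|[Z,G]\|+\|[X,G]\|\ge1.\tag{19}
$$

Suppose it does not, and put

$$
\bar J=\tfrac14(J+ZJZ+XJX+XZJZX).
$$

This operator commutes with $Z$ and $X$, and it differs from $J_0$ by a compact operator. Moreover,

$$
\|\bar J-J\|\le\tfrac12\big(\|[Z,J]\|+\|[X,J]\|\big)=\|[Z,G]\|+\|[X,G]\|<1.
$$

Thus the segment from $J$ to $\bar J$ consists of invertible Hermitian operators. By the Riesz formula, their positive spectral projections vary continuously and differ compactly from that of $J_0$. The projections of $J_0$ and $\bar J$ therefore still have index 1.

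However, both of these projections commute with $Z$ and $X$. The two kernels in the index are then invariant under a pseudo-spin pair, so both have even dimension. This contradiction proves (19).

We also need two estimates on $G$:

$$
G^2\le e^{-2\hat n/L^2},\qquad\|[O,G]\|\le\frac{\sqrt\pi}L\,\|[\hat a,O]\|\quad\text{for Hermitian }O.\tag{20}
$$

The first follows from $\cos(\pi y/2)\le1-y^2$ on $[-1,1]$ and $\operatorname{erf}^2y\ge1-e^{-y^2}$.

For the second, the derivative of $\operatorname{erf}(y/L)$ is the Fourier transform of a positive measure of mass $2/(\sqrt\pi L)$. Duhamel's formula gives $\|[O,e^{iq\mathcal D}]\|\le|q|\,\|[O,\mathcal D]\|$. Integrating against this measure, we get

$$
\|[O,h]\|\le\frac{2}{\sqrt\pi L}\|[O,\mathcal D]\|=\frac{2}{\sqrt\pi L}\|[\hat a,O]\|.
$$

A second use of Duhamel's formula gives $\|[O,G]\|\le\frac\pi2\|[O,h]\|$, which completes (20).

### D. The sum over scales

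Take $t$ with $20/\bar n\le s(t)\le1$, and choose $L=2\pi/\sqrt s$. By (18) and (20), the commutators of $T_tZ$ and $T_tX$ with $G$ have norm at most $1/4$ each.

Write $Y_Z=Z-T_tZ$ and $Y_X=X-T_tX$. Since $\|[Y,G]\|\le2\|YG\|$, Eq. (19) implies $\|Y_ZG\|+\|Y_XG\|\ge1/4$. Using the first estimate in (20),

$$
\frac1{32}\le\|Y_ZG^2Y_Z\|+\|Y_XG^2Y_X\|\le\operatorname{Tr}\big[e^{-2\hat n/L^2}(Y_Z^2+Y_X^2)\big],
$$

where the trace is over one copy.

The operator $e^{-2\hat n/L^2}$ is $\bar m+1$ times a thermal state $\sigma_{\bar m}$, with occupation

$$
\bar m=\frac1{e^{2/L^2}-1}\le\frac{2\pi^2}s\le\frac{20}s\le\bar n.
$$

Since $\bar m+1\le21/s$, we obtain $\operatorname{Tr}[\sigma_{\bar m}(Y_Z^2+Y_X^2)]\ge s/672$.

The same argument applies with $\hat a-u$ in place of $\hat a$. The bound therefore holds for every displacement of $\sigma_{\bar m}$. As $\bar m\le\bar n$, the state $\sigma$ is a Gaussian mixture of these displaced states. Hence

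$$
E(t)\ge\frac{s(t)}{672}\qquad\text{for }\ \frac{20}{\bar n}\le s(t)\le1.\tag{21}
$$

To add the scales, we use

$$
t_0\int_{t_0}^\infty(1-e^{-t\lambda})^2\frac{dt}{t^2}\le\min(1,2t_0\lambda)\le\frac{1-e^{-2t_0\lambda}}{1-e^{-1}}.
$$

Together with (16), this gives

$$
F(t_0)\ge(1-e^{-1})\,t_0\int_{t_0}^\infty E(t)\frac{dt}{t^2}.
$$

Suppose that $v\le1/100$. Then $\bar n\ge(1-v)^2/(4v)\ge0.24/v\ge24$. The interval $100v\le s\le1$ lies in the range of (21), and $t\ge t_0$ on it by (7). On this interval, $t\le24s/(23\bar n)$ and $dt\ge ds/\bar n$. Thus

$$
F(t_0)\ge\frac{1-e^{-1}}{672}\Big(\frac{23}{24}\Big)^2\bar nt_0\ln\frac1{100v}\ge\frac{s_0}{1200}\ln\frac1{100v}.
$$

Combining this with (15) and (17), we obtain, for every $v\le1$,

$$
\boxed{\ \delta\ge\frac1{4\sqrt2}\,\frac{vw-1}{v+w+2}\,\max\Big\{1,\ \frac1{1200}\ln\frac1{100v}\Big\}.\ }\tag{22}
$$

The maximum is at least $\ln(e/v)/1206$. With (7), this proves the left half of (1), with $c_1=3\times10^{-5}$. We have not optimized this constant. The second entry of the maximum fixes the asymptotic order, while the first is the stronger one for the numerical examples below.

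### E. Restoration of the Bell inequality

A known extendibility argument [24,25] excludes any violation at larger noise. A phase-insensitive Gaussian channel with gain $g$ and $s$ added quanta exists exactly when $s\ge\max(0,g-1)$. If $s_0\ge e^{-t_0}-1/2$, we can therefore realize $\Lambda_{t_0}$ as a channel with parameters $(2e^{-t_0},2s_0)$ followed by a balanced beam splitter.

Each output of the beam splitter shares the state $\rho$ with mode 2. We may measure $A_0$ on one output and $A_1$ on the other. The two observables then commute, and the CHSH bound holds. By (6), the condition reads

$$
\mathcal B_{\max}=2\qquad\text{if}\qquad2vw\ge v+w.\tag{23}
$$

For large $w$, this is $v\ge\frac12+O(1/w)$.

## V. The optimal Bell test curve

We now follow $\mathcal B_{\max}$ as a function of $N$. As long as $\Gamma=O(S)$, Eq. (3) gives

$$
v=\frac{1+2\Gamma}S\big[1+O(e^{-2N})\big].\tag{24}
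$$

Also, $(v-1)(w-1)=2\Gamma-S$, so the state is separable once $2\Gamma\ge S$. Purity is lost when $\Gamma\sim1$, whereas by (11) and (23) the Bell violation is lost only when $\Gamma\sim S$.

### A. Gravitational decoherence

The leading terms of the bulk and boundary rates used in [5] are

$$
\Gamma_{\rm bulk}\simeq\frac{\pi\Delta_\zeta^2}2\Big(\frac{\epsilon+\eta}{12}\Big)^2e^{3N},\qquad
\Gamma_{\rm bd}\simeq\frac{729\Delta_\zeta^2}{4\epsilon^2}(\Delta N-1)e^{6N}.
$$

We take $\Delta_\zeta^2=2.5\times10^{-9}$, $\epsilon=0.006$, $\eta=0.03$, and the infrared parameter $\Delta N=2$.

The rate depends on which operators define the subsystem. For $\zeta$ and $\dot\zeta$, Lu, Yi and Zhang [26] find that the $e^{6N}$ term cancels. With a cutoff at the horizon they obtain $1/\mu-1\simeq4.4\times10^{-8}e^{3N}$. We include this case by inserting it as $2\Gamma$ in (2).

Table I lists the results. The last two columns solve $v=v_*$ and $v=1/2$. The GKMR column is the point at which the curve of [5] crosses 2. It solves $\mu^2\simeq8e^{-N}/\pi$ for $b=0$, and $\mu^2\simeq8e^{-N}/(\pi b)$ otherwise. For the entry 1.3 we kept the subleading terms of $\Gamma_{\rm bd}$ given in [5].

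**Table I.** The end of the Bell violation, in e-folds after horizon crossing.

| Rate | $b$ | Late-time $v$ | GKMR test ends | Violation certain until | No CHSH violation after |
|---|---|---|---|---|---|
| Bulk | $0$ | $7.1\times10^{-14}e^{N}$ | 11.9 | 28.0 | 29.6 |
| Bulk | $9/\epsilon$ | $3.1\times10^{-20}e^{-N}$ | 13.4 | all later times | never |
| Boundary | $9/\epsilon$ | $1.1\times10^{-8}e^{2N}$ | 1.3 | 8.0 | 8.8 |
| Ref. [26] | $0$ | $4.4\times10^{-8}e^{N}$ | 6.6 | 14.7 | 16.2 |

In each row, (11) guarantees a violation from $N=1.1$ up to the time shown. In the first row, the inequality is still violated when the purity is below $10^{-23}$. In the second, the purity tends to zero while $\mathcal B_{\max}$ tends to $2\sqrt2$, with a deficit of order $Ne^{-N}$.

The remaining case is boundary decoherence with $b=0$. With the rate quoted in [5], $2\Gamma>S$ already at $N=1$. No choice of observables extends the window beyond that time.

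### B. Power-law decoherence

Let $\Gamma\simeq\Gamma_0e^{nN}$ with $n>0$, so that $\mu\to0$. At late times $S\simeq S_0e^{n_cN}$, where

$$
(n_c,S_0)=(2,1)\ \text{ for }b=0,\qquad(n_c,S_0)=(4,81/\epsilon^2)\ \text{ for }b=9/\epsilon.
$$

For $n<n_c$, Eqs. (1) and (24) give

$$
\ln\big(2\sqrt2-\mathcal B_{\max}\big)=-(n_c-n)N+\ln N+O(1).\tag{25}
$$

The violation persists and becomes maximal. The critical power is thus 2 or 4, compared with $1/2$ for GKMR operators.

The slope in (25) also determines $n$. The logarithmic GKMR curve is independent of $n$ for $1/2<n<2$ when $b=0$, and for $1/2<n<6$ otherwise [5]. The optimal curve removes the first degeneracy entirely, and the second for $n<4$.

For $n=n_c$, the variance $v$ has a positive limit. The violation persists if $2\Gamma_0/S_0<v_*$, and it ends if $2\Gamma_0/S_0>1/2$.

For $n>n_c$, the violation always ends. If this happens well outside the horizon, then up to the small corrections in (23) and (24),

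$$
\frac1{n-n_c}\ln\frac{v_*S_0}{2\Gamma_0}\le N_{\rm end}\le\frac1{n-n_c}\ln\frac{S_0}{4\Gamma_0}.\tag{26}
$$

This interval has length about $1.55/(n-n_c)$.

## VI. Conclusion and outlook

We determined, up to universal constants, how closely a decohered inflationary pair can approach the maximal CHSH violation. The deficit is of order $v\ln(e/v)$. A vortex construction attains it, and the parity of an index prevents any improvement in order. The Bell window is therefore set by the ratio of decoherence to squeezing. In the cases of Table I it exceeds the GKMR window by more than six e-folds, and in one case it does not close.

The decoherence rates and the division into two modes are inputs taken from the literature. As in [5], the modes $\pm\mathbf k$ are not spatially separated, and the observables require access to the conjugate momentum. The observational obstacles discussed in [3] therefore remain.

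Three questions are left open. We have not shown that the coefficient $1/\sqrt2$ in (13) is optimal. The two sides of (1) separate as $\mu\to1$, so the crossover to the pure state is undetermined. Finally, the exact CHSH threshold at vanishing purity is located only between $v_*$ and $1/2$.

## Appendix A: Higher-loop corrections

Equation (2) keeps only the second cumulant of the environment, and Ref. [5] estimated the size of the next one. The violations found in Section III need no such estimate.

As in [5], let the interaction multiply the wave functional by a phase that is linear in the system mode. Without truncating the cumulant expansion, the reduced state is

$$
\rho(Q,\tilde Q)=\Psi_G(Q)\Psi_G^*(\tilde Q)\,\big\langle e^{i\kappa\cdot(Q-\tilde Q)}\big\rangle_{\mathcal E}.
$$

Here $\kappa=(\kappa_R,\kappa_I)$ is a real function of the environment, with mean zero and covariance $\gamma$ times the identity. This state is a mixture of momentum kicks applied to $\Psi_G$. Its covariance matrix equals that of (2), whatever the higher cumulants of $\kappa$ are.

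Equation (10) holds for every two-mode state, and the derivation of (13) used only $\langle|\hat\xi|^2\rangle=2v$. Hence (13) is unchanged to all orders in the cumulant expansion.

In (11), we replace the Gaussian value of $\langle|\hat\xi_i|\rangle$ by the bound $\sqrt v$. This gives $\delta\le4\sqrt{2v/\pi}$, so a violation is guaranteed for $v<2v_*/\pi\simeq0.067$. The guaranteed times in Table I decrease by at most $\ln(\pi/2)\simeq0.45$ e-folds. The limits in Section IV are established only for the Gaussian state.
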